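\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hpack}{h_{\rm pack}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weighted Birkhoff spectra]{Necessary and sufficient conditions for the variational formula for weighted Birkhoff spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
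We determine for which continuous maps of compact metric spaces the entropy spectrum of weighted Birkhoff averages obeys the conditional variational principle. We first show that emptiness is the only obstruction: if the expected level sets are non-empty for all ergodic weights, then they have the expected entropy. We then prove that the formula of B\'ar\'any, Rams and Shi holds for all ergodic weights and all continuous potentials if and only if the map has a switching property, which is a consequence of average shadowing. In this case one set of weights of full measure serves all potentials and all levels, including the boundary ones. Finally, we characterise the maps for which the principle holds for every generic weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$ and let $\varphi\colon X\to\R$ be continuous. Birkhoff's theorem describes the averages $\frac1n\sum_{i<n}\varphi(T^ix)$ at points which are typical for an ergodic measure. Multifractal analysis asks for the size of the set on which they converge to a given number $\alpha$. If $T$ has specification, the topological entropy of this set is the supremum of the entropies of the invariant measures with $\int\varphi\,d\mu=\alpha$. This is due to Takens and Verbitskiy \cite{TV}; see \cite{PS,FLP} for weaker forms of specification and for Banach valued potentials.

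The same question can be asked for the weighted averages $\frac1n\sum_{i<n}w_i\varphi(T^ix)$. More generally, one may let a second map $S\colon\Omega\to\Omega$ produce the weights and consider
\[
E_w(\alpha)=\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(S^iw,T^ix)=\alpha\Big\},\qquad w\in\Omega.
\]
Fan \cite{F} studied these sets on the full shift by means of Gibbs measures. Our starting point is the following result of B\'ar\'any, Rams and Shi.

\begin{thm*}[{\cite[Theorem 2.4]{BRS}}]
Let $X$ be a mixing subshift of finite type, let $\nu$ be an ergodic quasi-Bernoulli measure on a full shift $\Omega$, and let $f\colon\Omega\times X\to\R^k$ have summable variation. Consider the invariant measures $\lambda$ on $\Omega\times X$ with marginal $\nu$, and let $\alpha$ be in the relative interior of the set of their integrals $\int f\,d\lambda$. Then, for $\nu$-almost every $w$, the entropy of $E_w(\alpha)$ is the supremum of $h_\lambda-h_\nu$ over those $\lambda$ with $\int f\,d\lambda=\alpha$. It is also the supremum over the ergodic ones, and it is the Legendre transform of the conditional pressure.
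\end{thm*}

For $k=1$ they also treat all levels at once. Variational principles of this kind were obtained by Feng and Shu \cite{FS} for the full shift over an arbitrary ergodic base, and by Liu and Liu \cite{LL} for fibrewise mixing Anosov maps over a uniquely ergodic base. Recently Nan \cite{N} proved one for random systems with upper semicontinuous entropy and differentiable pressure. The last two papers allow the map to depend on the weight, which we do not consider here.

All of these results give sufficient conditions. Some condition is needed, even for maps which satisfy the unweighted principle. For instance, let $Tx=-x$ on $X=\{-1,1\}$, $\varphi(x)=x$ and $w_i=(-1)^i$. The invariant measures predict every level in $[-1,1]$, but only $\pm1$ occur.

In this paper we find the exact conditions. We assume neither expansiveness nor finite entropy, and we use neither Gibbs measures nor regularity of the pressure. The main observation is that, once independent noise is added to the weights, entropy itself becomes a weighted Birkhoff average. To bound the entropy of a level set from below, it is then enough to find one point in another level set.

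\section{Results}

By a \emph{system} we mean a continuous self-map of a non-empty compact metric space. Measures are Borel probability measures, and $\N=\{0,1,\ldots\}$. We fix a system $(X,T)$ with a metric $d\le1$.

A \emph{weight system} $(\Omega,S,\nu)$ is a system with an invariant measure. A point $w\in\Omega$ is \emph{generic} if $\frac1n\sum_{i<n}\delta_{S^iw}\to\nu$. Put $\Gamma=\Omega\times X$ and $\tau=S\times T$. Let $\MM_\nu$ be the set of $\tau$-invariant measures with marginal $\nu$ on $\Omega$, and let $\EE_\nu$ be the set of its ergodic elements.

A \emph{potential} is a continuous map $f$ from $\Gamma$ to a real Banach space. It is \emph{finite-dimensional} if this space is some $\R^k$. We write
\[
\PP_\nu(f)=\Big\{\int f\,d\lambda:\lambda\in\MM_\nu\Big\},
\]
and, in the finite-dimensional case, $\PP^o_\nu(f)$ for the relative interior of this compact convex set.

\subsection{Topological and conditional entropy}
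Let $B_n(x,r)$ be the open ball of the metric $\max_{i<n}d(T^ix,T^ix')$. For $E\subset X$ put
\[
\mathcal H^s_r(E)=\lim_{N\to\infty}\inf\Big\{\sum_je^{-sn_j}:E\subset\bigcup_jB_{n_j}(x_j,r),\ n_j\ge N\Big\}.
\]
Let $s_n(E,r)$ be the largest cardinality of an $(n,r)$-separated subset of $E$. The topological entropy \cite{Bo} and the packing entropy \cite{FH} of $E$ can be written as
\begin{align*}
\htop(E)&=\lim_{r\to0}\inf\{s\ge0:\mathcal H^s_r(E)=0\},\\
\hpack(E)&=\lim_{r\to0}\ \inf_{E\subset\bigcup_jE_j}\ \sup_j\ \limsup_{n\to\infty}\frac1n\log s_n(E_j,r),
\end{align*}
where the covers are countable. One has $\htop\le\hpack$. The entropies of the empty set, and the supremum of the empty set, are $-\infty$.

For a finite Borel partition $\QQ$ of $X$ let $\QQ^m=\bigvee_{i<m}T^{-i}\QQ$. The conditional entropy of $\lambda\in\MM_\nu$ is
\[
h(\lambda|\nu)=\sup_{\QQ}\lim_{m\to\infty}\frac1mH_\lambda(\QQ^m|\Omega),
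\]
where we condition on the first coordinate. It is concave in $\lambda$, and it equals $h_\lambda-h_\nu$ when $h_\nu<\infty$. Put
\[
H_\nu(\alpha)=\sup\Big\{h(\lambda|\nu):\lambda\in\MM_\nu,\ \int f\,d\lambda=\alpha\Big\}.
\]
The identity that we study is
\begin{equation}\label{V}
\htop(E_w(\alpha))=\hpack(E_w(\alpha))=H_\nu(\alpha).
\end{equation}
If $w$ is generic and $\alpha\notin\PP_\nu(f)$, then $E_w(\alpha)$ is empty and \eqref{V} is trivial.

The conditional pressure of a continuous $g\colon\Gamma\to\R$ is
\[
P_\nu(g)=\int\lim_{r\to0}\limsup_{n\to\infty}\frac1n\log\sup_F\sum_{x\in F}\exp\sum_{i<n}g(\tau^i(\omega,x))\,d\nu(\omega),
\]
where $F$ runs over the $(n,r)$-separated subsets of $X$.

\subsection{Non-empty level sets}
Our first result needs no hypothesis on the system.

\begin{thm}\label{thm:empty}
Let $(X,T)$ be any system. Each of the following statements is equivalent to the statement obtained from it by replacing \eqref{V} with $E_w(\alpha)\ne\emptyset$.
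\begin{enumerate}
\item[(a)] For every ergodic weight system, every finite-dimensional potential $f$ and every $\alpha\in\PP^o_\nu(f)$, \eqref{V} holds for $\nu$-almost every $w$.
\item[(b)] For every ergodic weight system and $\nu$-almost every $w$, \eqref{V} holds for all potentials $f$ and all $\alpha\in\PP_\nu(f)$.
\item[(c)] For every weight system and every generic $w$, \eqref{V} holds for all potentials $f$ and all $\alpha\in\PP_\nu(f)$.
\end{enumerate}
\end{thm}

\subsection{Random weights}
We say that $(X,T)$ has the \emph{switching property} if the following holds. For every ergodic measure $\theta$ of $(X\times X,T\times T)$ and every $\eps>0$, there is an ergodic measure of $X^3\times\{0,1\}^\N$ (with the map $T\times T\times T\times\text{shift}$) whose coordinates $(x_0,x_1,z,a)$ satisfy
\begin{equation}\label{eq:switch}
\begin{gathered}
(x_0,x_1)\text{ has law }\theta,\qquad |\Pr(a_0=1)-\tfrac12|<\eps,\\
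\Pr(a_0\ne a_1)<\eps,\qquad \E\,d(z,x_{a_0})<\eps.
\end{gathered}
\end{equation}
In words, given a typical pair of orbits, a third orbit can follow each of them for about half of the time, changing sides rarely. The times of the changes are not prescribed, and no uniformity in $\theta$ is required. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $(X,T)$ has the switching property, and let $(\Omega,S,\nu)$ be any ergodic weight system.
\begin{enumerate}
\item[(i)] There is a set of full $\nu$-measure on which \eqref{V} holds for all potentials $f$ and all $\alpha$.
\item[(ii)] If $f\colon\Gamma\to\R^k$ is continuous and $\alpha\in\PP^o_\nu(f)$, then
\begin{align}
H_\nu(\alpha)&=\sup\Big\{h(\lambda|\nu):\lambda\in\EE_\nu,\ \int f\,d\lambda=\alpha\Big\}\label{eq:erg}\\
&=\inf_{p\in\R^k}P_\nu(\langle p,f-\alpha\rangle).\notag
\end{align}
If $h(\cdot|\nu)$ is finite and upper semicontinuous on $\MM_\nu$, as it is when $X$ is a subshift, then $H_\nu(\alpha)$ equals this infimum for every $\alpha\in\R^k$.
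\end{enumerate}
Conversely, if \eqref{eq:erg} holds for all ergodic weight systems, all finite-dimensional potentials and all $\alpha\in\PP^o_\nu(f)$, then $(X,T)$ has the switching property.
\end{thm}

Thus the conclusion of \cite[Theorem 2.4]{BRS} holds for all ergodic weights and continuous potentials exactly when $T$ has the switching property. Already for subshifts of finite type, Theorem~\ref{thm:main} removes the hypotheses on $\nu$ and $f$ from that result, includes the boundary levels, and makes the exceptional set independent of $f$ and $\alpha$.

Equality \eqref{eq:erg} does not extend to the boundary. To see this, take $\Omega$ to be a point, $X=\{0,1\}^\N$, $f(x)=(x_0,|x_0-x_1|)$ and $\alpha=(\frac12,0)$. The only invariant measure at this level is the average of the two fixed points.

The weights need not be bounded.

\begin{cor}\label{cor:L1}
Suppose that $(X,T)$ has the switching property, $\nu$ is ergodic and $f\in L^1(\Omega,\nu;C(X,\R^k))$. Then, for $\nu$-almost every $w$, \eqref{V} holds for all $\alpha$. Moreover, \eqref{eq:erg} holds on $\PP^o_\nu(f)$.
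\end{cor}

With $\Omega=[-\infty,\infty]^\N$, this covers $\frac1n\sum_{i<n}w_i\varphi(T^ix)$ for every stationary ergodic sequence $(w_i)$ with $\E|w_0|<\infty$.

\subsection{Generic weights}
A sequence $(\xi_i)$ in $X$ is an \emph{asymptotic average pseudo-orbit} if $\frac1n\sum_{i<n}d(T\xi_i,\xi_{i+1})\to0$. It is \emph{traced} by $x$ if $\frac1n\sum_{i<n}d(T^ix,\xi_i)\to0$. We call it \emph{equidistributed} if the measures $\frac1n\sum_{i<n}\delta_{\xi_i}$ converge.

\begin{thm}\label{thm:generic}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every equidistributed asymptotic average pseudo-orbit in $X$ is traced.
\item[(ii)] For every weight system, ergodic or not, and every generic $w$, \eqref{V} holds for all potentials and all $\alpha$.
\end{enumerate}
\end{thm}

The theorem applies, for example, to the indicator of the square-free numbers, which is generic \cite{CS}, and to the M\"obius sequence if Chowla's conjecture holds. Some regularity of $w$ is needed for a formula involving a single measure $\nu$; see the last example of \cite{BRS}. We do not treat non-generic weights.

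\subsection{Examples}
The \emph{asymptotic average shadowing property} \cite{Gu} requires all asymptotic average pseudo-orbits to be traced, so it implies condition (i) above. It is equivalent to Kamae's vague specification \cite{K,CT}. For surjective maps it follows from almost specification and from weak specification \cite{KLO}. It therefore holds for mixing subshifts of finite type, $\beta$-shifts, mixing interval maps and ergodic toral automorphisms. It also holds for some minimal and some proximal subshifts \cite{CT}.

Blank's \emph{average shadowing property} \cite{Bl} says that for every $\eps>0$ there is $\delta>0$ with the following property. If the average of $d(T\xi_i,\xi_{i+1})$ is less than $\delta$ over all sufficiently long intervals, then $\limsup_n\frac1n\sum_{i<n}d(T^ix,\xi_i)<\eps$ for some $x$.

\begin{prop}\label{prop:suff}
The average shadowing property implies the switching property, and so does condition {\rm(i)} of Theorem~\ref{thm:generic}.
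\end{prop}

Hence all three theorems apply to the systems just listed. For trivial weights, density of ergodic measures under vague specification was proved in \cite{BJK}; compare Lemma~\ref{lem:dense}.

The next two examples show that the conditions in our three theorems are different.

\begin{ex}\label{ex:normal}
Let $\nu$ be the uniform Bernoulli measure on $\{-1,1\}^\N$, and let $w$ be any generic sequence. There is a subshift $X\subset\{-1,0,1\}^\Z$ with the switching property such that, for $f(\omega,x)=\omega_0x_0$, we have $0.95\in\PP^o_\nu(f)$ and $E_w(0.95)=\emptyset$.
\end{ex}

\begin{ex}\label{ex:runs}
There is a subshift without the switching property which satisfies statement {\rm(b)} of Theorem~\ref{thm:empty}.
\end{ex}

\subsection*{Structure of the paper}
In Section~\ref{sec:noise} we express entropy as a weighted average and prove Theorem~\ref{thm:empty}. Section~\ref{sec:typical} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:L1}. Theorem~\ref{thm:generic} and Proposition~\ref{prop:suff} are proved in Section~\ref{sec:generic}, and the examples are constructed in Section~\ref{sec:ex}.

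\section{Entropy as a weighted average}\label{sec:noise}

Fix a dense sequence $(g_j)_{j\ge1}$ in $C(\Gamma,[0,1])$. For signed measures put $\|\mu\|=\sum_j2^{-j}|\int g_j\,d\mu|$. This norm induces the weak$^*$ topology on probability measures, and any two of them are at distance at most $1$. Write
\[
e_n(w,x)=\frac1n\sum_{i<n}\delta_{\tau^i(w,x)},\qquad G_w(K)=\{x:\operatorname{dist}(e_n(w,x),K)\to0\},
\]
and $G_w(\lambda)=G_w(\{\lambda\})$. If $w$ is generic, all limit points of $e_n(w,x)$ lie in $\MM_\nu$. Hence
\begin{equation}\label{eq:EG}
E_w(\alpha)=G_w(K_\alpha),\qquad\text{where }K_\alpha=\Big\{\lambda\in\MM_\nu:\int f\,d\lambda=\alpha\Big\}.
\end{equation}
Note also that $G_w(\lambda)$ is a level set of the $\ell^1$-valued potential $(2^{-j}g_j)_j$.

\subsection{The upper bound}
The following is a conditional form of the argument of Misiurewicz \cite{M}; compare \cite{LW,PS}.

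\begin{lem}\label{lem:upper}
If $K\subset\MM_\nu$ is closed and convex, then $\hpack(G_w(K))\le\sup_{\lambda\in K}h(\lambda|\nu)$ for every $w$.
\end{lem}

\begin{proof}
Assume $G_w(K)\ne\emptyset$ and fix $r>0$. Put
\[
Z_{j,n}=\{x:\operatorname{dist}(e_n(w,x),K)\le1/j\},\qquad c_j=\limsup_{n\to\infty}\frac1n\log s_n(Z_{j,n},r).
\]
For every $j$ we have $G_w(K)\subset\bigcup_N\bigcap_{n\ge N}Z_{j,n}$, so it suffices to bound $\inf_jc_j$.

Choose $n_j\ge j$ and non-empty $(n_j,r)$-separated sets $F_j\subset Z_{j,n_j}$ with $\log\#F_j\ge n_j(c_j-1/j)$. Let $\sigma_{j,i}$ be the law of $\tau^i(w,x)$ for $x$ uniform in $F_j$, and let $\lambda_j=\frac1{n_j}\sum_{i<n_j}\sigma_{j,i}$. By convexity $\operatorname{dist}(\lambda_j,K)\le1/j$, so along a subsequence $\lambda_j\to\lambda\in K$.

Take finite partitions $\QQ$ of $X$ and $\mathcal R$ of $\Omega$ whose boundaries are null for the marginals of $\lambda$, with the atoms of $\QQ$ of diameter less than $r$. Each atom of $\QQ^{n_j}$ contains at most one point of $F_j$. Cutting $[0,n_j)$ into blocks of length $m$ in the $m$ possible ways gives
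\[
m\log\#F_j\le\sum_{i<n_j}H_{\sigma_{j,i}}(\QQ^m)+2m^2\log\#\QQ.
\]
The first coordinate is constant under $\sigma_{j,i}$, so $H_{\sigma_{j,i}}(\QQ^m)=H_{\sigma_{j,i}}(\QQ^m|\mathcal R)$. By concavity, the sum is at most $n_jH_{\lambda_j}(\QQ^m|\mathcal R)$. Letting $j\to\infty$, we get $\inf_jc_j\le\frac1mH_\lambda(\QQ^m|\mathcal R)$. Now refine $\mathcal R$ to points, and then let $m\to\infty$.
\end{proof}

\subsection{Adding noise}
Let $\ell$ be the product Lebesgue measure on $[0,1]^\N$. Define the weight system
\[
\Omega^*=\Omega\times[0,1]^\N,\qquad S^*=S\times\text{shift},\qquad\nu^*=\nu\times\ell.
\]
If $\nu$ is ergodic, then so is $\nu^*$, because $\ell$ is mixing. If $w$ is generic for $\nu$, then $(w,u)$ is generic for $\nu^*$ for $\ell$-almost every $u$. This follows from the strong law of large numbers, applied to continuous functions depending on finitely many coordinates of $u$.

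Call a continuous function $\phi\colon\Gamma\times[0,1]\to\R$ \emph{normalised} if
\[
\int_0^1e^{\phi(\omega,x,s)}\,ds=1\qquad\text{for all }(\omega,x)\in\Gamma.
\]
We regard it as the potential $(\omega,u,x)\mapsto\phi(\omega,x,u_0)$ on $\Omega^*\times X$.

The first lemma says that the averages of normalised functions bound entropy from below. Estimating dimension by the probability of meeting a random set is a classical idea; see Hawkes \cite{H} and Lyons \cite{Ly}.

\begin{lem}\label{lem:hit}
Let $E\subset X$, $w\in\Omega$, and let $\phi$ be normalised. Suppose that for $\ell$-almost every $u$ there is $x(u)\in E$ with
\[
\liminf_{n\to\infty}\frac1n\sum_{i<n}\phi(S^iw,T^ix(u),u_i)>c.
\]
Then $\htop(E)\ge c$.
\end{lem}

\begin{proof}
There are $N$ and a set $U$ of outer measure $\kappa>0$ such that these averages exceed $c$ for all $u\in U$ and $n\ge N$. Given $\eps>0$, choose $r$ so that moving $x$ by less than $r$ changes $\phi$ by less than $\eps$. If $u\in U$, $n\ge N$ and $x(u)\in B_n(x',r)$, then
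\[
\sum_{i<n}\phi(S^iw,T^ix',u_i)\ge n(c-\eps).
\]
For fixed $x'$, the exponential of the left-hand side has $\ell$-integral $1$. By Markov's inequality, the displayed event has measure at most $e^{-n(c-\eps)}$. Hence every cover of $E$ by balls $B_{n_j}(x_j,r)$ with $n_j\ge N$ satisfies $\sum_je^{-n_j(c-\eps)}\ge\kappa$. So $\htop(E)\ge c-\eps$.
\end{proof}

The second lemma says that this bound loses nothing. Its proof combines a randomised form of Rosenblatt's transformation \cite{Ro} with the Donsker--Varadhan functional for relative entropy. Ergodicity is not assumed.

\begin{lem}\label{lem:noise}
If $\lambda\in\MM_\nu$ and $c<h(\lambda|\nu)$, then there are a normalised $\phi$ and a measure $\Lambda\in\MM_{\nu^*}$ projecting to $\lambda$ such that $\int\phi\,d\Lambda>c$.
\end{lem}

\begin{proof}
Choose $\QQ=\{Q_1,\ldots,Q_q\}$ with $h:=\lim_m\frac1mH_\lambda(\QQ^m|\Omega)>c$. Let $\gamma=(\omega_i,x_i)_{i\in\Z}$ be the natural extension of $\lambda$. Thus $\gamma$ is stationary, $(\omega_0,x_0)$ has law $\lambda$, and $(\omega_{i+1},x_{i+1})=\tau(\omega_i,x_i)$. Define $b_i$ by $x_i\in Q_{b_i}$. Let $\mathcal W=\sigma(\omega_i:i\in\Z)$ and
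\[
p_i(a)=\Pr\big(b_i=a\mid\mathcal W,(b_j)_{j<i}\big).
\]
Then
\begin{equation}\label{eq:info}
\E[-\log p_0(b_0)]=\lim_{m\to\infty}\frac1mH(b_0,\ldots,b_{m-1}|\mathcal W)\ge h.
\end{equation}
To check the inequality, fix $l$. The sequence $H(b_0,\ldots,b_{m-1}|\omega_{-l})$ is subadditive in $m$ and differs from $H_\lambda(\QQ^m|\Omega)$ by at most $l\log q$. It is therefore at least $mh$ for every $m$. Now let $l\to\infty$.

Cut $[0,1)$ into consecutive intervals of lengths $p_i(1),\ldots,p_i(q)$, and let $J_i$ be the one with index $b_i$. Let $(v_i)_{i\in\Z}$ be independent uniform variables on $[0,1]$, independent of $\gamma$, and put
\[
u_i=\inf J_i+v_i|J_i|.
\]
Conditionally on $\mathcal W$ and $(b_j,v_j)_{j<i}$, the variable $u_i$ is uniform on $[0,1]$. The same data determine $(u_j)_{j<i}$. Hence the $u_i$ are independent and uniform, and the whole sequence is independent of $\mathcal W$. On the other hand, conditionally on $\gamma$, the variable $u_0$ is uniform on $J_0$.

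For a bounded measurable function $\psi(\gamma,s)$ put
\[
F(\psi)=\E\,\psi(\gamma,u_0)-\E\log\int_0^1e^{\psi(\gamma,s)}\,ds.
\]
Let $\psi_M(\gamma,s)=\min\{M,-\log|J_0|\}$ for $s\in J_0$, and $\psi_M(\gamma,s)=-M$ otherwise. By \eqref{eq:info}, for large $M$,
\[
F(\psi_M)\ge\E\min\{M,-\log p_0(b_0)\}-\log(1+e^{-M})>c.
\]
The $\sigma$-algebras $\sigma(\omega_{-l},x_{-l})$ increase to $\sigma(\gamma)$. So $\psi_M$ is the limit, almost everywhere for $\operatorname{law}(\gamma)\times\mathrm{Leb}$, of functions $\psi(\omega_{-l},x_{-l},s)$ with $l\in\N$ and $\psi$ continuous, $|\psi|\le M$. The law of $(\gamma,u_0)$ is absolutely continuous with respect to this product. By bounded convergence, one of these functions has $F>c$. For this $\psi$ and $l$, put
\[
\phi(\omega,x,s)=\psi(\omega,x,s)-\log\int_0^1e^{\psi(\omega,x,s')}\,ds',
\]
and let $\Lambda$ be the law of $(\omega_{-l},(u_i)_{i\ge0},x_{-l})$. It is invariant by stationarity. It has the marginals $\nu^*$ and $\lambda$, and $\int\phi\,d\Lambda>c$.
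\end{proof}

\begin{cor}\label{cor:level}
Let $\alpha\in\PP_\nu(f)$ and $c<H_\nu(\alpha)$. There are a normalised $\phi$ and $c'>c$ such that $(\alpha,c')\in\PP_{\nu^*}(f,\phi)$. If $f$ is finite-dimensional and $\alpha\in\PP^o_\nu(f)$, one can take $(\alpha,c')\in\PP^o_{\nu^*}(f,\phi)$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:noise}. The convex set $\PP_{\nu^*}(f,\phi)$ projects onto $\PP_\nu(f)$, since $\lambda\times\ell\in\MM_{\nu^*}$ for $\lambda\in\MM_\nu$. In finite dimension, its relative interior therefore projects onto $\PP^o_\nu(f)$, and so contains some $(\alpha,c_0)$. Move $c'$ slightly towards $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
If $\alpha\in\PP_\nu(f)$, then $H_\nu(\alpha)\ge0$, so \eqref{V} implies $E_w(\alpha)\ne\emptyset$.

Conversely, assume non-emptiness in one of the three forms. For generic $w$, Lemma~\ref{lem:upper} and \eqref{eq:EG} give $\hpack(E_w(\alpha))\le H_\nu(\alpha)$. Let $c<H_\nu(\alpha)$ and take $\phi,c'$ from Corollary~\ref{cor:level}. Apply the assumption to $\Omega^*$, the potential $(f,\phi)$ and the level $(\alpha,c')$. If this level set is non-empty at $(w,u)$ for $\ell$-almost every $u$, then Lemma~\ref{lem:hit} gives $\htop(E_w(\alpha))\ge c$.

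In case (a), this happens for $\nu$-almost every $w$ by Fubini's theorem, and we let $c$ increase to $H_\nu(\alpha)$ along a sequence. In case (b), Fubini's theorem gives one set of $w$ of full measure which serves all $f,\alpha$ and $c$. In case (c), every generic $w$ will do, since $(w,u)$ is generic for almost every $u$.
\end{proof}

\section{Typical weights}\label{sec:typical}

In this section $\nu$ is ergodic. Until Subsection~\ref{sec:proofmain}, $(X,T)$ has the switching property.

We work with invertible ergodic systems $(Y,m,R)$ on standard probability spaces, equipped with a map $\omega\colon Y\to\Omega$ of law $\nu$ such that $\omega\circ R=S\circ\omega$. The natural extension of $\nu$ is one such system. A \emph{lift} is a measurable map $z\colon Y\to X$ with $z\circ R=T\circ z$ almost everywhere. The law of $(\omega,z)$ is denoted by $\lambda_z$; it belongs to $\EE_\nu$. When $Y$ is replaced by an ergodic extension, we keep the same names for all objects.

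We use three standard facts. First, an inverse limit of a sequence of ergodic extensions is ergodic. Second, two invertible ergodic systems with a common factor have an ergodic joining over it, namely a typical ergodic component of the relatively independent joining. In particular, every $\lambda\in\EE_\nu$ is $\lambda_z$ for a lift $z$ on some ergodic extension of $Y$.

Third, almost invariant sets are almost independent of a given ergodic factor. Precisely, let $g\in L^1(Y)$, and let $A_l$ be sets in any extensions of $Y$, ergodic or not. Then
\begin{equation}\label{eq:indep}
m(A_l\triangle R^{-1}A_l)\to0\quad\Longrightarrow\quad\int_{A_l}g\,dm-m(A_l)\int g\,dm\to0.
\end{equation}
Indeed, this is clear for constants and for $g=v\circ R-v$ with $v$ bounded. By ergodicity, such functions span a dense subspace of $L^1(Y)$.

\subsection{Ergodic measures at a prescribed level}
Let $z_0,z_1$ be lifts on $Y$ and let $t\in[0,1]$. A \emph{$(t,\eps)$-switch from $z_0$ to $z_1$} consists of a lift $z$ and a set $A$, on an ergodic extension of $Y$, such that
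\begin{gather*}
|m(A)-t|<\eps,\qquad m(A\triangle R^{-1}A)<\eps,\\
\int_{A^c}d(z,z_0)\,dm+\int_Ad(z,z_1)\,dm<\eps.
\end{gather*}

\begin{lem}\label{lem:dense}
Such a switch exists for all $t\in[0,1]$ and $\eps>0$. As $\eps\to0$, any choice of switches satisfies $\lambda_z\to(1-t)\lambda_{z_0}+t\lambda_{z_1}$. Moreover, $\EE_\nu$ is dense in $\MM_\nu$.
\end{lem}

\begin{proof}
For $t=\frac12$, apply \eqref{eq:switch} to the law $\theta$ of $(z_0,z_1)$. Join the natural extension of the resulting measure with $Y$, ergodically and over the natural extension of $\theta$. Then take $A=\{a_0=1\}$.

The set of $t$ for which switches exist for all $\eps$ is closed and contains $0$ and $1$. It remains to show that it is closed under midpoints. In successive extensions, take a $(t,\eps)$-switch $(z,A)$ and a $(t',\eps)$-switch $(z',A')$ from $z_0$ to $z_1$. Then take a $(\frac12,\delta)$-switch $(z'',B)$ from $z$ to $z'$, and put $A''=(A\setminus B)\cup(A'\cap B)$. By \eqref{eq:indep}, $m(A'')\to\frac12(m(A)+m(A'))$ as $\delta\to0$. The other two errors of $(z'',A'')$ are at most $2\eps+\delta$. This proves existence.

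The convergence of $\lambda_z$ follows by applying \eqref{eq:indep} to $g_j(\omega,z_0)$ and $g_j(\omega,z_1)$, and using the uniform continuity of $g_j$. Hence the closure of $\EE_\nu$ is convex. Since $\nu$ is ergodic, almost every ergodic component of an element of $\MM_\nu$ lies in $\EE_\nu$. The closure is therefore all of $\MM_\nu$.
\end{proof}

\begin{lem}\label{lem:exact}
If $f$ is finite-dimensional and $\alpha\in\PP^o_\nu(f)$, then $\int f\,d\lambda=\alpha$ for some $\lambda\in\EE_\nu$.
\end{lem}

\begin{proof}
Choose $r>0$ so that $\PP_\nu(f)$ contains the closed $r$-ball around $\alpha$ in its affine hull. We construct lifts $z_n$, $n\ge1$, on successive extensions, such that $\beta_n=\int f\,d\lambda_{z_n}$ satisfies
\[
|\beta_n-\alpha|\le2^{-n}r,\qquad\int d(z_n,z_{n+1})\,dm\le2^{1-n}.
\]
Lemma~\ref{lem:dense} provides $z_1$. Given $z_n$, the point $\beta'=\alpha-(2^n-1)(\beta_n-\alpha)$ lies in $\PP_\nu(f)$, and
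\[
(1-2^{-n})\beta_n+2^{-n}\beta'=\alpha.
\]
Take a lift $z'$ with $\int f\,d\lambda_{z'}$ close to $\beta'$, and let $z_{n+1}$ come from a $(2^{-n},\eps)$-switch from $z_n$ to $z'$ with $\eps$ small. Both requirements then hold.

On the inverse limit, $z_n$ converges almost everywhere to a lift $z$. The measure $\lambda_z=\lim_n\lambda_{z_n}$ is ergodic, and $\int f\,d\lambda_z=\alpha$.
\end{proof}

\subsection{Generic points over a typical weight}
We now show that one typical weight carries generic points for all measures in $\MM_\nu$ at once. The difficulty is that the switching times may be determined by the weight. We therefore prepare many almost independent switches, so that almost every point is left nearly unchanged by some of them.

For a lift $z$ write $e_n^z(y)=e_n(\omega(y),z(y))$.

\begin{lem}\label{lem:glue}
Let $z,z'$ be lifts and let $0<\eps<1$. On some ergodic extension there are lifts $\zeta_1,\zeta_2,\ldots$ with $\|\lambda_{\zeta_l}-\lambda_{z'}\|<\eps$ and with the following property. For almost every $y$ there are $N$ and an infinite set of indices $l$ along which $\zeta_l(y)\to z(y)$ and
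\[
\sup_{n\ge N}\|e^{\zeta_l}_n(y)-\lambda_z\|\le\|\lambda_z-\lambda_{z'}\|+\eps.
\]
\end{lem}

\begin{proof}
By the ergodic theorem, we can choose $L$ so that
\[
D=\|e_L^z-\lambda_z\|+\|e_L^{z'}-\lambda_{z'}\|
\]
has integral less than $\eps/4$. In successive extensions, take $(1-\eps/2,\delta_l)$-switches $(\zeta_l,A_l)$ from $z$ to $z'$, and put
\[
D_l=\min\{\|e_L^{\zeta_l}-e_L^z\|,\|e_L^{\zeta_l}-e_L^{z'}\|\}.
\]
We choose $\delta_l<2^{-l}$ so small that $\|\lambda_{\zeta_l}-\lambda_{z'}\|<\eps$, $\int D_l\,dm<2^{-l}$, and
\[
m(A_j\cap\cdots\cap A_l)\le(1-\eps/4)\,m(A_j\cap\cdots\cap A_{l-1})\qquad\text{for all }j<l.
\]
This is possible by Lemma~\ref{lem:dense}, the uniform continuity of $e_L$, and \eqref{eq:indep}, respectively. Pass to the inverse limit.

By the last inequality, almost every $y$ lies outside infinitely many $A_l$. Since $\sum_l\int_{A_l^c}d(\zeta_l,z)\,dm<\infty$, we have $\zeta_l(y)\to z(y)$ along those indices, for almost every $y$. By the maximal ergodic inequality and the Borel--Cantelli lemma, almost every $y$ also satisfies
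\[
\sup_{n\ge1}\frac1n\sum_{i<n}D_l(R^iy)\le\eps/4\qquad\text{for all large }l.
\]
Choose $N\ge4L/\eps$, depending on $y$, so that $\frac1n\sum_{i<n}D(R^iy)\le\eps/4$ for $n\ge N$. We have
\[
\Big\|e_n^{\zeta_l}(y)-\frac1n\sum_{i<n}e_L^{\zeta_l}(R^iy)\Big\|\le\frac Ln
\]
and
\[
\|e_L^{\zeta_l}-\lambda_z\|\le D_l+D+\|\lambda_z-\lambda_{z'}\|.
\]
Together these estimates prove the lemma.
\end{proof}

\begin{prop}\label{prop:lift}
For $\nu$-almost every $w$, the set $G_w(\lambda)$ is non-empty for every $\lambda\in\MM_\nu$.
\end{prop}

\begin{proof}
Start with an ergodic $Y$ carrying countably many lifts whose laws are dense in $\MM_\nu$. Apply Lemma~\ref{lem:glue} countably many times, so that every pair of lifts that appears is eventually treated with every rational $\eps\in(0,1)$. The inverse limit carries a countable family $\mathcal Z$ of lifts with dense laws, which contains the lifts $\zeta_l$ for all $z,z'\in\mathcal Z$ and all such $\eps$.

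Fix $y$ outside the countably many exceptional sets, and put $w=\omega(y)$. The points $w$ obtained in this way form a set of full measure. Let $\lambda\in\MM_\nu$ be arbitrary and put $\delta_q=2^{-q}$. We construct $z_q\in\mathcal Z$ and $N_1<N_2<\cdots$ such that $\|\lambda_{z_q}-\lambda\|<\delta_q$ and
\begin{equation}\label{eq:ind}
\|e_n^{z_q}(y)-\lambda\|<4\delta_p\qquad\text{whenever }1\le p<q\text{ and }n\ge N_p.
\end{equation}
The first lift exists by density. Suppose that $z_q$ and $N_1,\ldots,N_{q-1}$ have been chosen. Put $\eps=\delta_q/4$ and take $z'\in\mathcal Z$ with $\|\lambda_{z'}-\lambda\|<\eps$. Apply Lemma~\ref{lem:glue} to $z_q,z'$ and $\eps$ at the point $y$, and choose $N_q$ larger than $N$ and the earlier $N_p$.

For each index $l$ given by the lemma, $\|\lambda_{\zeta_l}-\lambda\|<\delta_{q+1}$. Moreover, for $n\ge N_q$,
\[
\|e_n^{\zeta_l}(y)-\lambda\|\le\|\lambda_{z_q}-\lambda\|+\|\lambda_{z_q}-\lambda_{z'}\|+\eps<4\delta_q.
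\]
For $n<N_q$, condition \eqref{eq:ind} consists of finitely many strict inequalities. They pass from $z_q$ to $\zeta_l$ once $\zeta_l(y)$ is close enough to $z_q(y)$. Take $z_{q+1}=\zeta_l$ for such an index $l$. This completes the induction.

Let $x$ be a limit point of $z_q(y)$. By \eqref{eq:ind}, $\|e_n(w,x)-\lambda\|\le4\delta_p$ for all $p$ and all $n\ge N_p$. Hence $x\in G_w(\lambda)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proofmain}
We use the variational principle of Ledrappier and Walters \cite{LW}: for every continuous $g\colon\Gamma\to\R$,
\begin{equation}\label{eq:LW}
P_\nu(g)=\sup\Big\{h(\lambda|\nu)+\int g\,d\lambda:\lambda\in\MM_\nu\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the switching property. Proposition~\ref{prop:lift} holds for every ergodic weight system, and $G_w(\lambda)\subset E_w(\int f\,d\lambda)$. So (i) follows from Theorem~\ref{thm:empty}(b).

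To prove \eqref{eq:erg}, let $c<H_\nu(\alpha)$. Corollary~\ref{cor:level} and Lemma~\ref{lem:exact}, applied to $\nu^*$, give a normalised $\phi$ and $\Lambda\in\EE_{\nu^*}$ with $\int f\,d\Lambda=\alpha$ and $\int\phi\,d\Lambda>c$. The projection $\lambda$ of $\Lambda$ to $\Gamma$ lies in $\EE_\nu$, and $\int f\,d\lambda=\alpha$. Almost every point is generic for $\Lambda$. By Fubini's theorem there is therefore a $w$ such that, for $\ell$-almost every $u$, some triple $(w,u,x)$ is generic for $\Lambda$. Each such $x$ lies in $G_w(\lambda)$. Lemmas~\ref{lem:hit} and~\ref{lem:upper} now give
\[
c\le\htop(G_w(\lambda))\le h(\lambda|\nu),
\]
which proves \eqref{eq:erg}.

By \eqref{eq:LW},
\[
P_\nu(\langle p,f-\alpha\rangle)=\sup_{\beta\in\PP_\nu(f)}\{H_\nu(\beta)+\langle p,\beta-\alpha\rangle\}\ge H_\nu(\alpha).
\]
If $H_\nu(\alpha)=\infty$, there is nothing more to prove. Otherwise, since $\alpha$ is a relative interior point, the non-negative concave function $H_\nu$ is finite on $\PP_\nu(f)$ and has a supergradient at $\alpha$. Taking $-p$ to be this supergradient gives equality.

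If $h(\cdot|\nu)$ is finite and upper semicontinuous, then $H_\nu$ is a proper upper semicontinuous concave function on $\R^k$. Convex duality then gives the formula at every $\alpha$. For a subshift, $h(\lambda|\nu)$ is the infimum of the continuous functions $\frac1mH_\lambda(\QQ^m|\mathcal R)$ on $\MM_\nu$. Here $\QQ$ is the partition by the zeroth symbol, and $\mathcal R$ runs over the finite partitions of $\Omega$ with $\nu$-null boundaries. So the hypothesis holds in that case.

For the converse, \eqref{eq:erg} implies that every $\alpha\in\PP^o_\nu(f)$ is the integral of $f$ against an element of $\EE_\nu$. Taking $f=(g_1,\ldots,g_k)$ for all $k$, we see that $\EE_\nu$ is dense in $\MM_\nu$.

Let $\theta$ be ergodic on $X\times X$. The diagonal is forward invariant, so it has measure $0$ or $1$. If it has measure $1$, take $z=x_0$ and join $\theta$ ergodically with the periodic orbit of $(0^L1^L)^\infty$, where $L>1/\eps$. This gives \eqref{eq:switch}.

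Otherwise use $(X\times X,T\times T,\theta)$ as the weight system. Let $\lambda^{(j)}$ be the law of $(x_0,x_1,x_j)$ for $j=0,1$, and choose $\lambda_n\in\EE_\theta$ converging to $\lambda=\frac12(\lambda^{(0)}+\lambda^{(1)})$. On $X^3$, define $a_0=1$ if $d(z,x_1)<d(z,x_0)$ and $a_0=0$ otherwise, and put $a_i=a_0\circ\tau^i$. The functions $a_0$ and $a_1$ are continuous at $\lambda$-almost every point, and both equal $j$ almost everywhere for $\lambda^{(j)}$. Hence, under $\lambda_n$,
\[
\Pr(a_0=1)\to\tfrac12,\qquad\Pr(a_0\ne a_1)\to0,\qquad\E\,d(z,x_{a_0})\to0.
\]
The law of $(x_0,x_1,z,a)$ under $\lambda_n$ is ergodic, so \eqref{eq:switch} holds for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L1}]
Choose continuous $f_j$ such that $r_j(\omega)=\sup_x|f(\omega,x)-f_j(\omega,x)|$ satisfies $\int r_j\,d\nu\to0$. Then $\int f_j\,d\lambda\to\int f\,d\lambda$ uniformly on $\MM_\nu$. So $\lambda\mapsto\int f\,d\lambda$ is continuous and affine on $\MM_\nu$. This is the only property of $f$ used in Corollary~\ref{cor:level}, Lemma~\ref{lem:exact} and the proof of \eqref{eq:erg}, so \eqref{eq:erg} holds.

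For almost every $w$, the averages of each $r_j$ along the orbit of $w$ converge to $\int r_j\,d\nu$. For such a generic $w$, \eqref{eq:EG} holds for $f$ and every $\alpha$. Lemma~\ref{lem:upper} gives the upper bound in \eqref{V}. For the lower bound, Theorem~\ref{thm:main}(i), applied to $(2^{-j}g_j)_j$, shows that almost every $w$ satisfies $\htop(G_w(\lambda))=h(\lambda|\nu)$ for all $\lambda\in\MM_\nu$.
\end{proof}

\section{Generic weights}\label{sec:generic}

We begin with a standard concatenation lemma.

\begin{lem}\label{lem:concat}
For $q\ge1$, let $(v_i^q)_i$ be a sequence in the unit ball of a normed space. Suppose that $\eps_q=\limsup_n\|\frac1n\sum_{i<n}v_i^q\|$ tends to $0$. If $N_q$ grows fast enough, then any bounded sequence with $v_i=v_i^q$ for $N_q\le i<N_{q+1}$ satisfies $\frac1n\sum_{i<n}v_i\to0$.
\end{lem}

\begin{proof}
Put $\eta_q=\eps_q+1/q$. Take $N_q\ge qN_{q-1}$ so large that $\|\sum_{i<n}v_i^q\|\le\eta_qn$ for all $n\ge N_q$. For $N_q\le n<N_{q+1}$ we get
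\[
\Big\|\sum_{i<n}v_i\Big\|\le O(N_{q-1})+2\eta_{q-1}N_q+2\eta_qn=o(n).\qedhere
\]
\end{proof}

The next lemma is a version of the lifting of generic points studied by Kamae \cite{K} and by Downarowicz and Weiss \cite{DW}. We include a proof of the form that we need. It holds for every system.

\begin{lem}\label{lem:pseudo}
Let $w$ be generic for $\nu$ and let $\lambda\in\MM_\nu$. There is an asymptotic average pseudo-orbit $(\xi_i)$ with $\frac1n\sum_{i<n}\delta_{(S^iw,\xi_i)}\to\lambda$.
\end{lem}

\begin{proof}
Let $(\chi_a)$ be a finite continuous partition of unity on $\Omega$. Let $\mu_a$ be the normalised $X$-marginal of $\chi_a\lambda$, or any measure if $\chi_a\lambda=0$. Then $p_\omega=\sum_a\chi_a(\omega)\mu_a$ depends continuously on $\omega$. Put $\lambda_p=\int\delta_\omega\times p_\omega\,d\nu(\omega)$. Testing on product functions shows that $\lambda_p\to\lambda$ as the diameters of the supports of the $\chi_a$ tend to $0$.

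Fix $q\ge2$, and write $\rho_l=\frac1q(1-\frac1q)^l$ for $l\ge0$. Since $\lambda$ is invariant, we can choose the partition so that $\lambda^q=\sum_l\rho_l\tau^l_*\lambda_p$ is within $1/q$ of $\lambda$.

Define a random sequence $\xi^q$ as follows. Time $0$ is a restart, and every later time is a restart with probability $1/q$, independently. At a restart $i$, choose $\xi^q_i$ with law $p_{S^iw}$, independently of the other choices. At all other times put $\xi^q_i=T\xi^q_{i-1}$. For $g\in C(\Gamma)$,
\[
\E\,g(S^iw,\xi_i^q)=\sum_{l<i}\rho_l\int g\circ\tau^l(S^{i-l}w,x)\,dp_{S^{i-l}w}(x)+O\big((1-1/q)^i\big).
\]
Each integral is a continuous function of $S^{i-l}w$. Since $w$ is generic, the Ces\`aro means of these expectations converge to $\int g\,d\lambda^q$.

If there is a restart in $(i,j]$, then $\xi_j^q$ is determined by the choices made after time $i$. So the covariance of $g(S^iw,\xi_i^q)$ and $g(S^jw,\xi_j^q)$ is $O((1-1/q)^{j-i})$, and the strong law of large numbers applies. Hence, almost surely, $\frac1n\sum_{i<n}\delta_{(S^iw,\xi_i^q)}\to\lambda^q$ and the restarts have density $1/q$.

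Fix one such realisation for every $q$, and put $\xi_i=\xi_i^q$ for $N_q\le i<N_{q+1}$. Apply Lemma~\ref{lem:concat} to the sequences $\delta_{(S^iw,\xi_i^q)}-\lambda$ and $d(T\xi_i^q,\xi_{i+1}^q)$. The junction times $N_q$ have density zero, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Assume (i), and let $w$ be generic and $\lambda\in\MM_\nu$. The pseudo-orbit of Lemma~\ref{lem:pseudo} is equidistributed, and any point tracing it lies in $G_w(\lambda)$. So $E_w(\alpha)\ne\emptyset$ for all $\alpha\in\PP_\nu(f)$, and Theorem~\ref{thm:empty}(c) gives (ii).

Assume (ii), and let $\xi$ be an asymptotic average pseudo-orbit with $\frac1n\sum_{i<n}\delta_{\xi_i}\to\mu$. Take $\Omega=X^\N$ with the shift, and $w=\xi$. Every limit of the empirical measures of $w$ is invariant, is carried by $\{\omega_1=T\omega_0\}$, and has zeroth marginal $\mu$. Hence $w$ is generic for the image $\nu$ of $\mu$ under $x\mapsto(T^ix)_i$. For $f(\omega,x)=d(\omega_0,x)$, the law of $(\omega,\omega_0)$ shows that $0\in\PP_\nu(f)$. Thus $E_w(0)\ne\emptyset$, and its points trace $\xi$.
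\end{proof}

We shall check the switching property through the following observation. Call an invariant measure on $X^3\times\{0,1\}^\N$ an \emph{$L$-periodic switch for $\theta$} if $(x_0,x_1)$ has law $\theta$ and $a$ is almost surely a shift of $a^L=(0^L1^L)^\infty$. Its \emph{error} is $\E\,d(z,x_{a_0})$. If $\theta$ is ergodic, $L>1/\eps$ and the error is less than $\eps$, then some ergodic component satisfies \eqref{eq:switch}.

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $\theta$ be ergodic, with marginals $\mu_0,\mu_1$, and let $(x_0,x_1)$ be a generic point for it. Put $\xi_i^L=T^ix_{a_i^L}$ and
\[
\Delta_L=\liminf_{n\to\infty}\min_{z\in X}\frac1n\sum_{i<n}d(T^iz,\xi_i^L).
\]
A limit of the empirical measures of $(x_0,x_1,z,a^L)$, taken along minimisers, is an $L$-periodic switch with error $\Delta_L$. So it suffices to prove $\liminf_L\Delta_L=0$.

The average of $d(T\xi_i^L,\xi_{i+1}^L)$ over an interval of length $n$ is at most $1/L+1/n$. Hence average shadowing gives $\Delta_L\to0$.

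Now assume condition (i) of Theorem~\ref{thm:generic}, and suppose that $\Delta_L>\delta>0$ for all large $L$. Apply \eqref{eq:indep} to limits of the empirical measures of $(x_0,x_1,a^L)$. It shows that all limit points of $\frac1n\sum_{i<n}\delta_{\xi_i^L}$ approach $\frac12(\mu_0+\mu_1)$ as $L\to\infty$. By Lemma~\ref{lem:concat}, if $N_L$ grows fast enough, the sequence $\xi$ equal to $\xi^L$ on $[N_L,N_{L+1})$ is an equidistributed asymptotic average pseudo-orbit. We may also take $N_{L+1}$ so large that, for large $L$ and every $z$,
\[
\frac1{N_{L+1}}\sum_{i<N_{L+1}}d(T^iz,\xi_i)\ge\delta-\frac{N_L}{N_{L+1}}\ge\frac\delta2.
\]
Then $\xi$ is not traced, which is a contradiction.
\end{proof}

\section{Construction of the examples}\label{sec:ex}

\begin{proof}[Proof of Example~\ref{ex:normal}]
Say that $v\in\{-1,0,1\}^\Z$ \emph{matches at $(p,n)$} if $v_{p+i}=w_i$ for more than $0.9n$ indices $0\le i<n$. Matches at $(p,n)$ and $(p+t,n)$ force $w_i=w_{i+t}$ for at least $0.8n-t$ indices $i<n$. For fixed $t\ge1$ and large $n$ this is impossible, since $w$ is generic. We can therefore choose $n_1<n_2<\cdots$ so that any two matches of length $n_{q+1}$ start at least $D_q=100\cdot2^qn_q$ apart.

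Call $p$ \emph{$q$-bad} for $v$ if $v$ matches at both $(p,n_q)$ and $(p,n_{q+1})$. Let $X$ be the subshift of sequences with no bad positions. Define $\Phi(v)$ by writing zeros on $[p,p+n_q)$ for every $q$ and every $q$-bad $p$. Writing zeros creates no match, so $\Phi(v)\in X$. The map $\Phi$ is Borel and commutes with the shift. For any stationary process $v$,
\begin{equation}\label{eq:repair}
\Pr(\Phi(v)_0\ne v_0)\le\sum_{q\ge1}n_q\Pr(0\text{ is $q$-bad})\le\sum_{q\ge1}\frac{n_q}{D_q}=\frac1{100}.
\end{equation}

Let $(x_0,x_1)$ have an ergodic law $\theta$. Let $a$ be an independent uniform shift of the two-sided periodic sequence with period $0^L1^L$, and let $v_i$ be the $i$th symbol of $x_{a_i}$. If $a$ is constant on $[0,n_{q+1})$, then $0$ is not $q$-bad for $v$. So $\Pr(0\text{ is $q$-bad})\le n_{q+1}/L$. By dominated convergence in \eqref{eq:repair}, $\Pr(\Phi(v)_0\ne v_0)\to0$ as $L\to\infty$. Hence $z=\Phi(v)$ gives $L$-periodic switches whose errors tend to $0$, and $X$ has the switching property.

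Next let $v$ be the two-sided uniform Bernoulli process on $\{-1,1\}$. By \eqref{eq:repair}, the law of $((v_i)_{i\ge0},\Phi(v))$ is an element of $\MM_\nu$ for which the integral of $f$ is at least $0.99$. The zero sequence gives the integral $0$. Thus $0.95\in\PP^o_\nu(f)$. However, a point of $E_w(0.95)$ would match at $(0,n)$ for all large $n$, which is impossible in $X$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:runs}]
A \emph{complete run} in a binary sequence is a block of equal symbols which is preceded and followed by the other symbol. Let $X\subset\{0,1\}^\N$ consist of the sequences in which the complete runs of $0$'s have strictly increasing lengths, and so do the complete runs of $1$'s. This is a subshift.

A point of $X$ changes symbol $O(\sqrt n)$ times before time $n$. So the invariant measures are $\mu_p=p\delta_{0^\infty}+(1-p)\delta_{1^\infty}$, $0\le p\le1$. Equality \eqref{eq:erg} fails for trivial weights, $f(x)=x_0$ and $\alpha=\frac12$. By Theorem~\ref{thm:main}, $X$ does not have the switching property.

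Every $\mu_p$ has a generic point $x^p\in X$. For $0<p<1$, alternate runs of $0$'s of length $\lfloor j/(1-p)\rfloor$ with runs of $1$'s of length $\lfloor j/p\rfloor$, for $j=1,2,\ldots$. If $\nu$ is ergodic, then $\MM_\nu=\{\nu\times\mu_p:0\le p\le1\}$. Consequently $x^p\in G_w(\nu\times\mu_p)$ for every generic $w$. All the required level sets are therefore non-empty, and Theorem~\ref{thm:empty} gives statement (b).
\end{proof}

\end{document}
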